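\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}

\title{Theta series and trivial zeros: on Witt's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

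\begin{document}

\begin{abstract}
Witt's problem asks for the least degree $g_m$ in which the theta series of the even unimodular lattices of rank $m$ are linearly independent. We prove that $\lfloor 3(m-3)/5\rfloor\le g_m\le 5m/8$ for $m\ge 32$. In particular, degree $m/2$ suffices if and only if $m\le 24$. We also show that the lower bound is the exact value, unless a level one $L$-function with root number $+1$ vanishes at its center.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Theta series are the oldest source of Siegel modular forms. This paper is about the linear relations among them, in the case of even unimodular lattices.

Let $L$ be a positive definite even unimodular lattice of rank $m$, so that $m$ is divisible by $8$. Its theta series of degree $g$,
\[
\theta_L^{(g)}(Z)=\sum_{x\in L^g}e^{\pi i\tr((x,x)Z)},
\]
is a modular form of weight $m/2$ for $\Sp_{2g}(\Z)$. As $L$ runs over the isometry classes of rank $m$, these series are linearly independent for $g=m$. We let $g_m$ be the least degree in which they are linearly independent.

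The problem of finding $g_m$ starts with Witt \cite{Witt}, who considered the two lattices of rank $16$. Igusa \cite{Igusa} and Kneser \cite{Kneser} confirmed his prediction that $g_{16}=4$. The value $g_{24}=12$ is due to Erokhin \cite{Erokhin} and Borcherds, Freitag and Weissauer \cite{BFW}. In higher rank the lattices have not been classified. Salvati Manni \cite{SM} showed that $g_m\ge m/2$ when $24$ divides $m$, and M\"uller \cite{Mueller} recently proved
\[
m/2\le g_m\le 3m/4\qquad (m\ge24).
\]
This leaves two questions:
\begin{itemize}
\item[1)] Is degree $m/2$ always enough?
\item[2)] If not, what is $g_m$?
\end{itemize}

Both are questions about $L$-functions. The space of functions on the set of lattices has a basis of Hecke eigenforms, and the \emph{degree} of an eigenform $f$ is the first $g$ for which its theta lift is non-zero. B\"ocherer \cite{Boecherer} showed that the degree is determined by the last positive integer $t$ at which the standard $L$-function $L(s,f)$ has a zero or a pole. If it is a zero, the degree is $m/2+t$. By the work of Arthur \cite{Arthur} and Ta\"ibi \cite{Taibi}, $L(s,f)$ is a product of shifted $L$-functions of cuspidal representations of general linear groups. This product is encoded in the \emph{parameter} of $f$.

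One source of zeros is the vanishing of a central value. It accounts for the relations in degree $2$ that B\"ocherer and Schulze-Pillot \cite{BS} found among quaternary lattices of higher level. It also governs M\"uller's upper bound: he shows that $g_m=3m/4$ exactly when an elliptic eigenform of level one and weight $m/2$ has vanishing central value. Jin \cite{Jin} has now proved that this never happens, so $g_m<3m/4$. One might therefore expect a positive answer to 1).

We show that the answer is negative, because of a second source of zeros: the \emph{trivial} zeros of symmetric square $L$-functions. To use them, one has to overcome an obstacle. The known multiplicity formula produces eigenforms on \emph{oriented} lattices, and an eigenform that changes sign with the orientation says nothing about $g_m$. We first decide when this happens.

\begin{thmA}[Theorem \ref{theoremA}]
An eigenform on oriented lattices whose parameter has odd-dimensional summands is independent of the orientation if and only if one explicit product of root numbers has a prescribed value. Every other parameter that occurs does so once with each parity.
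\end{thmA}

We then write down parameters that pass this test and have trivial zeros far to the right.

\begin{thmA}[Theorem \ref{theoremB}]
For $m\ge32$ we have $g_m\ge\lfloor 3(m-3)/5\rfloor$. Hence the theta series of degree $m/2$ are linearly independent if and only if $m\le24$.
\end{thmA}

Finally, we prove that no zero forced by a gamma factor or by a root number does better.

\begin{thmA}[Theorem \ref{theoremC}]
For $m\ge 32$ we have $g_m\le 5m/8$. Moreover,
\[
g_m=\lfloor 3(m-3)/5\rfloor
\]
unless $L(\half,\pi)=0$ for some symplectic cuspidal representation $\pi$ of $\GL_n$ with level one and root number $+1$. For $m\ge104$ only $n=4$ is relevant.
\end{thmA}

Thus question 1) is settled. For question 2) we obtain an exact formula in terms of central values, but we do not prove the non-vanishing needed to evaluate it in all cases. That input cannot be avoided: we show that $g_m=5m/8$ holds precisely when one of finitely many central values on $\GL_4$ vanishes. We know no example of such vanishing. Note that the formula $\lfloor 3(m-3)/5\rfloor$ also gives the known value $g_{24}=12$.

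A word on the methods. We prove Theorem A by lifting to degree $m$. This adds one long summand to the parameter and turns the two parities into two different weights, which Arthur's formula for $\Sp_{2m}$ can tell apart. The idea of transporting a multiplicity formula by a theta lift to a large group was used by Gan and Ichino \cite{GI} and by Chen and Zou \cite{CZ}. The archimedean signs we need were computed by M\oe glin and Renard \cite{MR}, and were applied to level one Siegel forms by Chenevier and Ta\"ibi \cite{CT}. The combination of B\"ocherer's theorem with the multiplicity formula is M\"uller's approach \cite{Mueller}, which builds on Chenevier and Lannes \cite{CL}. What is new here is the family of parameters behind Theorem B, and the use of the sign conditions to prove that this family is optimal.

Like those of \cite{Mueller}, our results rest on Arthur's classification \cite{Arthur,AGIKMS}. Its last missing ingredient, the twisted weighted fundamental lemma, is established in the recent preprint \cite{HD}. Jin's theorem is also a recent preprint. The inequality in Theorem B does not depend on it.

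\subsection*{Outline}
Section \ref{sec_prelim} fixes the notation and states the results we quote. Section \ref{sec_results} gives the precise form of our theorems, and Section \ref{sec_examples} illustrates them in small rank. Section \ref{sec_tech} contains lemmas on root numbers and on zeros. Theorems A, B and C are proved in Sections \ref{sec_A}, \ref{sec_B} and \ref{sec_C}.

\section{Preliminaries and Notation}\label{sec_prelim}

Throughout, $m$ is a positive multiple of $8$ and $k=m/2$.

\subsection{Lattices and theta series}\label{subs_theta}
Let $M$ be the space of complex functions on the finite set of classes of oriented positive definite even unimodular lattices of rank $m$. Reversal of orientation splits it as $M=M^+\oplus M^-$, and $M^+$ is the space of functions on the usual isometry classes. The Hecke algebra of $\Ort_m$ preserves both summands and is diagonalizable on them \cite[Chapter 4]{CL}. For $f\in M^+$ put
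\[
\vartheta_g(f)=\sum_{L}\frac{f(L)}{|\Ort(L)|}\,\theta_L^{(g)} .
\]
The kernels of the maps $\vartheta_g$ are Hecke stable and decrease with $g$. The \emph{degree} of an eigenform $f\in M^+$ is the least $g$ with $\vartheta_g(f)\ne0$. For that $g$, the form $\vartheta_g(f)$ is cuspidal. The number $g_m$ is the largest degree of an eigenform.

For $f\in M^-$ we sum over oriented classes and put
\[
\vartheta^-(f)=\sum_{L}\frac{f(L)}{|\SO(L)|}\sum_{x\in L^m}\det(x)\,e^{\pi i\tr((x,x)Z)} .
\]
This is a cusp form of degree $m$ and weight $k+1$ \cite{Freitag}. Both $\vartheta_m$ and $\vartheta^-$ are injective: the Fourier coefficient at the Gram matrix of a positively oriented basis of $L$ is $f(L)$ in the first case and $2f(L)$ in the second. Every modular form of weight $k$ and degree $2k$ is square integrable \cite[Satz 3]{Weissauer}, so both maps take values in square integrable forms.

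\subsection{Parameters}\label{subs_param}
Let $\Pi$ be the set of self-dual cuspidal automorphic representations of the groups $\PGL_n$ over $\Q$, $n\geq1$, that are unramified at all primes. We call $n$ the dimension of $\pi$. The \emph{weights} of $\pi$ are the $n$ eigenvalues of the infinitesimal character of $\pi_\infty$, and $\sigma(\pi)$ is the sum of the positive weights.

A \emph{block} is a symbol $\pi[d]$ with $\pi\in\Pi$ and $d\ge1$. It has \emph{length} $d$ and \emph{dimension} $nd$. We write $[d]$ if $\pi=1$, and $\pi$ for $\pi[1]$. Put
\[
L(s,\pi[d])=\prod_{j}L(s+j,\pi),\qquad j=\tfrac{1-d}{2},\tfrac{3-d}{2},\dots,\tfrac{d-1}{2}.
\]
All $L$-functions are Euler products over the finite primes. A \emph{parameter} of rank $m$ is a formal sum of blocks $\psi=\bigoplus\pi_i[d_i]$ such that the numbers $w+j$, with $w$ a weight of $\pi_i$ and $j$ as above for $d=d_i$, form the multiset
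\begin{equation}\label{eq_inf}
\{\pm(k-1),\dots,\pm1,0,0\}.
\end{equation}
We set $L(s,\psi)=\prod L(s,\pi_i[d_i])$.

We use the following facts about the blocks of a parameter \cite[\S\S8.2, 8.3]{CL}. Here $I_w$ is the two-dimensional representation of $W_\R$ with weights $\pm w$.

\begin{enumerate}[(P1)]
\item If $d$ is even, $\pi$ is symplectic and its weights lie in $\half+\Z$. If $d$ is odd, $\pi$ is orthogonal and its weights lie in $\Z$. We call the block symplectic or orthogonal accordingly.
\item The number of odd-dimensional blocks is $0$ or $2$. All other blocks have dimension divisible by $4$.
\item The Langlands parameter of $\pi_\infty$ has determinant $1$. It is the sum of the $I_w$ over the positive weights $w$, and of one character $1$ or $\sgn$ for each zero weight. In particular, if $n=2r+1$, the character is $\sgn^r$.
\item The root number $\ep(\pi\times\pi')$ equals its archimedean factor. It is $1$ if $\pi$ and $\pi'$ are both orthogonal or both symplectic \cite[Theorem 1.5.3]{Arthur}. Thus $\ep(\pi)=1$ for orthogonal $\pi$.
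\end{enumerate}
The gamma factors of $I_w$, $1$, $\sgn$ are $\Gamma_{\mathbb C}(s+w)$, $\Gamma_\R(s)$, $\Gamma_\R(s+1)$. Their root numbers are $i^{2w+1}$, $1$, $i$.

Suppose $\psi$ has two odd-dimensional blocks. Both have the weight $0$, and $1$ occurs only once in \eqref{eq_inf}, so one of them has length $1$. We call the other one the \emph{leading block}. If both have length $1$, we choose either.

For a block $B=\pi[d]$ of $\psi$ define
\[
\ep_\psi(B)=\prod_{\pi'[d']\ne B}\ep(\pi\times\pi')^{\min(d,d')},\qquad
\chi(B)=\begin{cases}(-1)^{nd/4},& d\text{ even},\\ (-1)^{\sigma(\pi)},& d\text{ odd},\end{cases}
\]
where the product is over the other blocks of $\psi$. We say that $B$ is \emph{balanced} if $\ep_\psi(B)=\chi(B)$.

\subsection{Multiplicity formulas}\label{subs_mult}
Let $M(\psi)$ be the space of eigenforms in $M$ with the Satake parameters prescribed by $\psi$, so that their standard $L$-function is $L(s,\psi)$. Put $M^\pm(\psi)=M(\psi)\cap M^\pm$.

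\begin{thm}[\cite{Taibi}; {\cite[Theorem 8.5.8]{CL}}]\label{thm_Taibi}
We have $M=\bigoplus_\psi M(\psi)$, the sum being over the parameters of rank $m$. The space $M(\psi)$ is non-zero if and only if every even-dimensional block of $\psi$ is balanced. In that case its dimension is $1$ if $\psi$ has odd-dimensional blocks, and $2$ otherwise.
\end{thm}

For odd $d$, the sign in \cite{CL} counts the odd indices $j$ such that $k-j$ is a non-negative weight of $\pi$. Since $k$ is even, it equals our $\chi(B)$.

A square integrable Siegel eigenform of degree $g$ also has a parameter $\Psi$. It is a sum of \emph{distinct} blocks of total dimension $2g+1$ \cite{Arthur}. If $f\in M^+(\psi)$, $g\ge k$ and $\vartheta_g(f)\neq0$, then $\vartheta_g(f)$ is an eigenform with the Satake parameters of $\psi\oplus[2g-m+1]$. The same holds for $\vartheta^-$ on $M^-(\psi)$, with $g=m$ \cite{Rallis}, \cite[\S7.1]{CL}.

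Let $\rho_\kappa$ be the unitary lowest weight module of $\Sp_{2m}(\R)$ of scalar weight $\kappa\in\{k,k+1\}$, and let $\Psi_\R$ be the localization of $\Psi$ at the real place. The module $\rho_\kappa$ occurs at most once in the Arthur packet of $\Psi_\R$ \cite[Th\'eor\`eme 7.1]{MR}. When it occurs, it determines a character $\chi_\kappa$ of the component group. We view elements of that group as sets of summands of even total dimension, namely the summands on which they act by $-1$. In this setting Arthur's formula gives the following.

\begin{thm}[{\cite[Theorem 1.5.2]{Arthur}; see \cite[\S5.1]{CT}}]\label{thm_Arthur}
The space of square integrable forms of degree $m$, weight $\kappa$ and parameter $\Psi$ has dimension at most $1$. If it is non-zero, then $\rho_\kappa$ lies in the packet of $\Psi_\R$, and
\[
\chi_\kappa(S)=\prod_{B\in S}\ep_\Psi(B)
\]
for every set $S$ of blocks of $\Psi$ of even total dimension.
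\end{thm}

We need $\chi_\kappa$ in one case. Let $S_a$ be the irreducible $a$-dimensional representation of $\SL_2(\mathbb C)$.

\begin{prop}[{\cite[Proposition 18.3]{MR}; see \cite[\S5.2]{CT}}]\label{prop_MR}
Suppose that $\rho_\kappa$ lies in the packet of
\[
\Psi_\R=\bigoplus_{j=1}^{l}(I_{w_j}\boxtimes S_{a_j})\ \oplus\ (\eta_1\boxtimes S_1)\ \oplus\ (\eta_2\boxtimes S_{2a-1})\ \oplus\ (1\boxtimes S_{m+1}).
\]
Here $\eta_1,\eta_2\in\{1,\sgn\}$, $w_1>\dots>w_l$, and the sets of $a_j$ consecutive integers centered at $w_j$ partition $\{a,\dots,k-1\}$. Let $\delta=\pm1$ be the sign attached to the Whittaker datum, and put
\[
\delta_j=\delta(-1)^{a_1+\dots+a_{j-1}},\qquad \delta'=\delta(-1)^{a_1+\dots+a_l}.
\]
The value of $\chi_\kappa$ on $I_{w_j}\boxtimes S_{a_j}$ is $(-1)^{\lfloor\delta_ja_j/2\rfloor}$. Its value on the pair formed by the last two summands is
\[
\begin{array}{c|cc}
&\eta_2=1&\eta_2=\sgn\\ \hline
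\kappa=k&1&\delta'(-1)^{a+1}\\
\kappa=k+1&-1&\delta'(-1)^{a}
\end{array}
\]
\end{prop}

The two rows are the cases (H1) and (H2) of \cite{CT}. Exchanging highest and lowest weight modules replaces $\delta$ by $-\delta$. The sign $\delta$ will cancel in our computation.

\subsection{Two results on $L$-functions}

\begin{thm}[{\cite[Theorem 3.4]{Boecherer}; see \cite[\S4]{Mueller}}]\label{thm_Boe}
Let $0\neq f\in M^+(\psi)$. If $L(s,\psi)$ has no zero or pole at a positive integer, then $f$ has degree $k$. Otherwise let $t$ be the largest such integer. Then $f$ has degree $k+t$ if $t$ is a zero, and degree $k-t$ if $t$ is a pole.
\end{thm}

For odd $w$ we let $\Delta_w\in\Pi$ denote the representation generated by any cuspidal eigenform of weight $w+1$ for $\SL_2(\Z)$. It exists for $w=11$ and $w\ge15$. Its weights are $\pm w/2$, and $\ep(\Delta_w)=(-1)^{(w+1)/2}$. Every two-dimensional $\pi$ in a symplectic block is of this form. The symmetric square $\Sym^2\Delta_w$ lies in $\Pi$ \cite{GJ} and has weights $\pm w,0$.

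\begin{thm}[\cite{Jin}]\label{thm_Jin}
If $w\equiv3\pmod4$, then $L(\half,\Delta_w)\ne0$.
\end{thm}

\section{Witt's problem}\label{sec_results}

We can now state our results precisely. The first one refines Theorem \ref{thm_Taibi} by one more sign condition.

\begin{thm}[Theorem A]\label{theoremA}
Let $\psi$ be a parameter of rank $m$. Then $M^+(\psi)\ne0$ if and only if all even-dimensional blocks of $\psi$ are balanced, and so is the leading block if there is one. In that case $\dim M^+(\psi)=1$. If $\psi$ has no odd-dimensional block, then $\dim M^-(\psi)=\dim M^+(\psi)$.
\end{thm}

Put
\[
E=\Bigl\lfloor\frac{m-18}{10}\Bigr\rfloor,\qquad\text{so that}\qquad k+E=\Bigl\lfloor\frac{3(m-3)}{5}\Bigr\rfloor .
\]
Note that $E\ge1$ for $m\ge32$.

\begin{thm}[Theorem B]\label{theoremB}
Let $m\ge32$. Then $g_m\ge k+E$. More precisely, each of the integers $k+1,\dots,k+E$ is the degree of an eigenform in $M^+$.
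\end{thm}

Together with $g_8=0$, $g_{16}=4$ and $g_{24}=12$, this answers question 1).

Call a symplectic block $\pi[d]$ of a parameter $\psi$ \emph{exceptional} if
\begin{itemize}
\item $\ep(\pi)=1$ and $L(\half,\pi)=0$; and
\item $\psi$ has no block $[d_0]$ with $d_0>d$.
\end{itemize}
Let $\ell_m$ be the largest length of an exceptional block in a parameter of rank $m$ with $M^+(\psi)\ne0$. We set $\ell_m=0$ if there is none.

\begin{thm}[Theorem C]\label{theoremC}
Let $m\ge32$. Then
\[
g_m=k+\max(E,\ \ell_m/2).
\]
This has the following consequences.
\begin{enumerate}[(i)]
\item We have $g_m\le5m/8$. Equality holds if and only if $L(\half,\pi)=0$ for some four-dimensional $\pi\in\Pi$ with weights $\pm\frac{m-4}{8},\pm\frac{3m-4}{8}$.
\item Suppose that $L(\half,\pi)\ne0$ whenever $\pi$ has root number $1$ and occurs in a symplectic block of a parameter of rank $m$. Then $g_m=\lfloor3(m-3)/5\rfloor$. For $m\ge104$ it is enough to assume this for four-dimensional $\pi$.
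\end{enumerate}
\end{thm}

The table compares the resulting ranges for $g_m$ with those given by \cite{Mueller} and \cite{Jin}.
\[
\begin{array}{c|cccccc}
m&32&40&48&56&64&80\\ \hline
\text{previously}&[16,23]&[20,29]&[24,35]&[28,41]&[32,47]&[40,59]\\
\text{Theorems B, C}&[17,20]&[22,25]&[27,30]&[31,35]&[36,40]&[46,50]
\end{array}
\]

\section{Examples}\label{sec_examples}

The root numbers below are computed with Lemma \ref{lem_root}. In particular,
\begin{equation}\label{eq_sym}
\ep(\Delta_v\times\Sym^2\Delta_w)=\begin{cases}-\ep(\Delta_v),&v<2w,\\ \ep(\Delta_v),&v>2w.\end{cases}
\end{equation}

\begin{exmp}
Let $m=24$ and $\psi=\Sym^2\Delta_{11}\oplus\Delta_{11}[10]\oplus[1]$. Take $B=\Sym^2\Delta_{11}$ as the leading block. Then $\ep_\psi(B)=-1=\chi(B)$, and the block $\Delta_{11}[10]$ is balanced as well. So $\psi$ occurs in $M^+$. It is indeed one of the $24$ parameters found in \cite{CL} for the Niemeier lattices.
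\end{exmp}

\begin{exmp}\label{ex_32}
Let $m=32$ and
\[
\psi=\Sym^2\Delta_{11}[5]\oplus\Delta_{11}[6]\oplus\Delta_{29}[2]\oplus[1].
\]
For each of the first three blocks, both $\ep_\psi$ and $\chi$ equal $-1$. Hence $M^+(\psi)\ne0$. At $s=1$ the function $L(s,\psi)$ has the pole of $\zeta(s)$, the trivial zero $L(-1,\Sym^2\Delta_{11})=0$, and the zero $L(\half,\Delta_{29})=0$ forced by the sign. So it vanishes at $s=1$. It has no zero or pole at larger integers, and the degree is $17$.

There are two choices of $\Delta_{29}$. We obtain two independent linear relations among the theta series of degree $16$ in rank $32$, and two independent cusp forms of weight $16$ for $\Sp_{34}(\Z)$.
\end{exmp}

\begin{exmp}
The condition on the leading block is a real restriction. Let $m=40$ and
\[
\psi=\Sym^2\Delta_{17}[5]\oplus\Delta_{11}[6]\oplus\Delta_{23}[6]\oplus[1].
\]
The two symplectic blocks are balanced, so $M(\psi)\ne0$. The leading block has $\ep_\psi=1$ and $\chi=-1$, so Theorem \ref{theoremA} gives $M^+(\psi)=0$.

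This can be confirmed without Proposition \ref{prop_MR}. Here the trivial zero exactly cancels the pole at $s=1$, and $L(s,\psi)$ has no zero or pole at any positive integer. A non-zero $f\in M^+(\psi)$ would thus have degree $20$. The cusp form $\vartheta_{20}(f)$ would have parameter $\psi\oplus[1]$. This is impossible, as the block $[1]$ is repeated.
\end{exmp}

\section{Technical results}\label{sec_tech}

In this section $\psi$ is any parameter of rank $m$.

\subsection{Intervals}
For a block $\pi[d]$ of $\psi$ and a positive weight $w$ of $\pi$, let $J(w)$ be the set of $d$ consecutive integers centered at $w$.

\begin{lem}\label{lem_intervals}
The sets $J(w)$, taken over all blocks, partition $\{a,\dots,k-1\}$. Here $a=0$ if no block has the weight $0$. Otherwise $2a-1$ is the largest length of a block with the weight $0$. In particular, $w\ge(d-1)/2$. A block in which the weight $0$ is repeated has length $1$.
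\end{lem}

\begin{proof}
If $J(w)$ contained a negative integer, it would contain both $-1$ and $1$. Then $1$ would arise in \eqref{eq_inf} from both $w$ and $-w$, which is impossible. If $0\in J(w)$, then $w$ and $-w$ account for both zeros in \eqref{eq_inf}. A zero weight in a block of length $2a-1$ accounts for the integers of absolute value less than $a$. All claims now follow from the fact that each of $1,\dots,k-1$ occurs exactly once in \eqref{eq_inf}.
\end{proof}

\subsection{Root numbers}

\begin{lem}\label{lem_root}
Let $\pi[d]$ be a symplectic block and $\pi'[d']$ an orthogonal block, and let $n'$ be the dimension of $\pi'$.
\begin{enumerate}[(i)]
\item We have $\ep(\pi)=\prod_u(-1)^{u+1/2}$, where $u$ runs over the positive weights of $\pi$. Moreover,
\[
\ep(\pi\times\pi')=\ep(\pi)^{n'}(-1)^{N},
\]
where $N$ is the number of pairs of weights $u$ of $\pi$ and $v$ of $\pi'$ with $0<u<v$.
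\item If $d'\ge3$ and $n'\in\{3,4,5\}$, then $\sigma(\pi')$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first formula is immediate from (P3) and (P4). For positive weights $u$ and $v$ we have $I_u\otimes I_v=I_{u+v}\oplus I_{|u-v|}$. Its root number is $(-1)^{1+2\max(u,v)}$, which is $1$ if $u>v$ and $-1$ if $u<v$. Each zero weight of $\pi'$ contributes $\ep(\pi)$, because $I_u\otimes\sgn=I_u$. The number of zero weights has the parity of $n'$.

(ii) By Lemma \ref{lem_intervals} and (P3), the parameter of $\pi'_\infty$ is $I_v\oplus\sgn$, $I_v\oplus I_{v'}$ or $I_v\oplus I_{v'}\oplus1$. In each case its root number is $-(-1)^{\sigma(\pi')}$. By (P4) this equals $1$.
\end{proof}

\begin{lem}\label{lem_longest}
Let $B=\pi[d]$ be a balanced symplectic block of $\psi$ that is longer than every orthogonal block. Then $\ep(\pi)=1$.
\end{lem}

\begin{proof}
By (P4) and the assumption on lengths, $\ep_\psi(B)=\prod\ep(\pi\times\pi')$, the product being over the orthogonal blocks $\pi'[d']$. The dimensions of these $\pi'$ have an even sum, by (P2). So Lemma \ref{lem_root} gives
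\[
\ep_\psi(B)=\prod_u(-1)^{N(u)}.
\]
Here $u$ runs over the $n/2$ positive weights of $\pi$, and $N(u)$ is the number of weights larger than $u$ in all the orthogonal blocks together.

The integers from $u+\frac{d+1}{2}$ to $k-1$ are partitioned by the sets $J(w)$ with $w>u$. Such a set has odd size exactly when its block is orthogonal. Since $k$ is even,
\[
N(u)\equiv k-u-\tfrac{d+1}{2}\equiv (u+\half)+\tfrac d2\pmod2 .
\]
Hence $\ep_\psi(B)=\ep(\pi)(-1)^{nd/4}=\ep(\pi)\chi(B)$. As $B$ is balanced, $\ep(\pi)=1$.
\end{proof}

\subsection{Zeros and poles}

\begin{lem}\label{lem_zeros}
Let $\pi[d]$ be a block of $\psi$, with $\pi$ of dimension $n$. Let $s$ be a positive integer, and let $\nu$ be the order of vanishing of $L(\,\cdot\,,\pi[d])$ at $s$.
\begin{enumerate}[(i)]
\item If $d$ is even, then $\nu$ is the order of $L(\,\cdot\,,\pi)$ at $\half$ when $s\le d/2$, and $\nu=0$ when $s>d/2$.
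\item If $d$ is odd and $n$ is even, then $\nu=0$.
\item Let $n=2r+1\ge3$, and let $e\in\{0,1\}$ be congruent to $r$ modulo $2$. Then $\nu\ge0$, and $\nu>0$ if and only if $d\ge2s+2e+1$.
\item If $\pi=1$, then $\nu\ge-1$. We have $\nu=-1$ for $s=\frac{d+1}{2}$, and $\nu=0$ for $s>\frac{d+1}{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The factors are $L(x,\pi)$, with $x$ running from $s-\frac{d-1}{2}$ to $s+\frac{d-1}{2}$ in steps of $1$. Part (iv) is clear from the properties of $\zeta$, so let $\pi\ne1$. Then the completed $L$-function is entire, and $L(x,\pi)\neq0$ for $x\ge1$ \cite{JS}. By the functional equation, the order of $L(\,\cdot\,,\pi)$ at a point $x\le0$ is the order of the pole of its gamma factor.

For a positive weight $w$, Lemma \ref{lem_intervals} gives $x+w\ge s\ge1$. So the factors $\Gamma_{\mathbb C}(x+w)$ have no pole in our range. In case (i) there are no other gamma factors. Only $x=\half$ can contribute, and it lies in the range exactly when $s\le d/2$. In case (ii), either there are no other gamma factors, or $d=1$ and $x=s\geq1$. In case (iii) there is one more factor $\Gamma_\R(x+e)$, with poles at $x=-e,-e-2,\dots$. One of them lies in the range exactly when $s-\frac{d-1}{2}\le-e$.
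\end{proof}

\section{Theorem A}\label{sec_A}

By Theorem \ref{thm_Taibi} we may assume that all even-dimensional blocks of $\psi$ are balanced, so that $M(\psi)\ne0$. Put
\[
\Psi=\psi\oplus[m+1].
\]
The map $\vartheta_m$ embeds $M^+(\psi)$ into the space of square integrable forms of degree $m$, weight $k$ and parameter $\Psi$. The map $\vartheta^-$ does the same for $M^-(\psi)$, with weight $k+1$. By Theorem \ref{thm_Arthur}, both $M^+(\psi)$ and $M^-(\psi)$ have dimension at most $1$. If $\psi$ has no odd-dimensional block, then $\dim M(\psi)=2$, so both have dimension $1$ and we are done.

Now let $B=\pi[d]$ be the leading block, where $\pi$ has dimension $2r+1$ and $d=2a-1$. Exactly one of $M^+(\psi)$ and $M^-(\psi)$ is non-zero. Put $\kappa=k$ in the first case and $\kappa=k+1$ in the second. We apply Theorem \ref{thm_Arthur} to the set $S=\{B,[m+1]\}$.

\medskip\noindent\textbf{Step 1: the global sign.}
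Every block $\pi'[d']$ of $\psi$ has $d'<m+1$ and $\ep(\pi')^{d'}=1$. Indeed, either $d'$ is even or $\pi'$ is orthogonal. Therefore $\ep_\Psi([m+1])=1$ and $\ep_\Psi(B)=\ep_\psi(B)$. We get
\[
\chi_\kappa(S)=\ep_\psi(B).
\]

\medskip\noindent\textbf{Step 2: the local sign.}
By (P3) and Lemma \ref{lem_intervals}, $\Psi_\R$ has the shape required in Proposition \ref{prop_MR}, with $\eta_2=\sgn^r$. The set $S$ localizes to the last two summands, together with the $r$ summands $I_w\boxtimes S_d$ given by the positive weights $w$ of $\pi$.

Suppose $w=w_j$ is one of these weights. There are $k-w-a$ integers in $\{a,\dots,k-1\}$ above $J(w)$, so $\delta_j=\delta(-1)^{w+a}$. The value of $\chi_\kappa$ on this summand is
\[
(-1)^{\lfloor\delta_j(2a-1)/2\rfloor}=(-1)^{a-1}\delta_j=-\delta(-1)^w .
\]
The product of these $r$ values is $(-\delta)^r\chi(B)$.

Next, $a_1+\dots+a_l=k-a$, so $\delta'(-1)^{a+1}=-\delta$. Hence the value of $\chi_\kappa$ on the last two summands is $(-1)^{\kappa-k}(-\delta)^r$. Altogether,
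\[
\chi_\kappa(S)=(-1)^{\kappa-k}\chi(B).
\]

\medskip
Comparing the two steps, we see that $\kappa=k$ if and only if $B$ is balanced. This proves Theorem \ref{theoremA}.\qed

\section{Theorem B}\label{sec_B}

Let $m\ge32$ and $1\le t\le E$. Put $d=2t+3$, so that $d\ge5$ and $m\ge5d+3$. We construct an eigenform whose $L$-function has a trivial zero at $t$.

\subsection{The parameter}
Define $b\in\{1,3,5,7\}$ by $b\equiv2-d\pmod8$, and put
\[
w=\frac{m-d-b}{2},\qquad c=w-d .
\]
Since $2w\equiv-2\pmod 8$, we have $w\equiv3\pmod4$. The integer $5d+2+b\equiv4(d+1)$ is divisible by $8$, and it is at most $m+6$. So it is at most $m$. This means that $w\ge2d+1\ge11$. In particular $\Delta_w$ exists, $\ep(\Delta_w)=1$, and $c$ is an even integer larger than $d$.

Let
\begin{equation}\label{eq_psi}
\psi=\Sym^2\Delta_w[d]\ \oplus\ \Delta_w[c]\ \oplus\ T_b,
\end{equation}
where
\[
\begin{array}{ll}
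T_1=[1],&T_3=\Sym^2\Delta_{k-1},\\[2pt]
T_5=[1]\oplus\Delta_{2k-3}[2],\qquad&T_7=\Sym^2\Delta_{k-1}\oplus\Delta_{2k-5}[2].
\end{array}
\]
All these representations exist, because $k\ge16$.

The first block of \eqref{eq_psi} accounts for one zero, for $1,\dots,\frac{d-1}{2}$, and for the $d$ integers centered at $w$. The second block accounts for $\frac{d+1}{2},\dots,w-\frac{d+1}{2}$, which fills the gap. Together they reach $w+\frac{d-1}{2}=k-\frac{b+1}{2}$. The tail $T_b$ supplies the second zero and the remaining $\frac{b-1}{2}$ positive integers. Thus $\psi$ is a parameter of rank $m$, with leading block $\Sym^2\Delta_w[d]$.

\begin{lem}\label{lem_occurs}
We have $M^+(\psi)\ne0$.
\end{lem}

\begin{proof}
We check the conditions of Theorem \ref{theoremA}, using (P4) and \eqref{eq_sym}. Let $\pi_0$ be the orthogonal block of $T_b$. It is $1$ if $d\equiv1\pmod4$, and $\Sym^2\Delta_{k-1}$ if $d\equiv3\pmod4$.

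\emph{The block $\Delta_w[c]$.} Since $c\equiv3-d\pmod4$, we have $\chi=(-1)^{c/2}=(-1)^{(d+1)/2}$. On the other hand, $c>d$ gives
\[
\ep_\psi=\ep(\Delta_w\times\Sym^2\Delta_w)^d\,\ep(\Delta_w\times\pi_0)=-\ep(\Delta_w\times\pi_0).
\]
This is $-1$ if $d\equiv1\pmod4$ and $1$ if $d\equiv3\pmod4$, as required.

\emph{The block of length $2$, when $b=5$ or $7$.} Here $\chi=-1$. The leading block contributes a square to $\ep_\psi$, so only $\pi_0$ matters. For $b=5$ we get $\ep_\psi=\ep(\Delta_{2k-3})=(-1)^{k-1}=-1$. For $b=7$ we get
\[
\ep_\psi=\ep(\Delta_{2k-5}\times\Sym^2\Delta_{k-1})=-\ep(\Delta_{2k-5})=-1 .
\]

\emph{The leading block.} Here $\chi=(-1)^w=-1$. The block $\pi_0$ and the block of length $2$ contribute $1$ to $\ep_\psi$. So $\ep_\psi=\ep(\Sym^2\Delta_w\times\Delta_w)^d=-1$.
\end{proof}

\subsection{The degree}
Let $0\ne f\in M^+(\psi)$. We use Lemma \ref{lem_zeros}. The only block that can have a pole at a positive integer is $[1]$, and this pole is simple and lies at $s=1$. The leading block vanishes at $s=t$, because $d=2t+3$.

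If $t\ge2$, it follows that $L(s,\psi)$ vanishes at $t$. If $t=1$, then $d=5$ and $b=5$. In this case the block $\Delta_{2k-3}[2]$ also vanishes at $s=1$, since $\ep(\Delta_{2k-3})=-1$. The two zeros outweigh the pole, so again $L(s,\psi)$ vanishes at $t$.

In both cases there is no pole at an integer larger than $t$. By Theorem \ref{thm_Boe}, the degree of $f$ is at least $k+t$. Taking $t=E$ gives $g_m\ge k+E$.

At integers larger than $t$, the only block that could vanish is $\Delta_w[c]$. It does not, by Theorem \ref{thm_Jin}. So the degree of $f$ is exactly $k+t$. This proves Theorem \ref{theoremB}.\qed

\section{Theorem C}\label{sec_C}

Let $m\ge32$, and let $\psi$ be a parameter with $M^+(\psi)\ne0$. The idea is that the sign conditions force long blocks to come together, and there is not enough room for them.

\subsection{Long blocks}

\begin{lem}\label{lem_companion}
Let $B=\pi[d]$ be an orthogonal block of $\psi$ with $d\ge3$, where $\pi\ne1$ has dimension $n$. Then either $n\ge7$, or $n\in\{3,4,5\}$ and $\psi$ has a symplectic block of length at least $d+1$.
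\end{lem}

\begin{proof}
By (P2), $n$ is not $2$ or $6$. Let $n\in\{3,4,5\}$. If $n$ is odd, then $B$ is the leading block. So $B$ is balanced in every case, by Theorem \ref{theoremA}. Lemma \ref{lem_root}(ii) now gives $\ep_\psi(B)=\chi(B)=-1$. By (P4), some symplectic block $\pi'[d']$ must have $\min(d,d')$ odd. As $d'$ is even, this means $d'>d$.
\end{proof}

\begin{lem}\label{lem_room}
Let $s>E$ be an integer.
\begin{enumerate}[(i)]
\item An orthogonal block $\pi[d]$ of $\psi$ with $\pi\ne1$ has neither a zero nor a pole at $s$.
\item If $\psi$ has a symplectic block of length $2s$, then it has no longer orthogonal block $\pi[d]$ with $\pi\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $s\ge2$ and $m<10s+18$. In each part we assume the contrary and show that $m\ge10s+18$. Let $n$ be the dimension of $\pi$.

(i) By Lemma \ref{lem_zeros} there is no pole. A zero requires $n$ to be odd and $d\ge2s+1$, and even $d\geq 2s+3$ if $n\in\{3,7\}$. We count the dimensions of $\pi[d]$, of the second odd-dimensional block, and of the symplectic block given by Lemma \ref{lem_companion}:
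\[
\begin{array}{ll}
n=3:&m\ge3d+1+2(d+1)\ge10s+18,\\
n=5:&m\ge5d+1+2(d+1)\ge14s+10,\\
n=7:&m\ge7d+1\ge14s+22,\\
n\ge9:&m\ge9d+1\ge18s+10 .
\end{array}
\]
Since $s\ge2$, each line gives $m\ge10s+18$.

(ii) Here $d\ge2s+1$. If $n\ge7$, then $m\ge4s+7(2s+1)\ge10s+18$. Otherwise Lemma \ref{lem_companion} gives a second symplectic block, of length at least $2s+2$. Then
\[
m\ge4s+3(2s+1)+2(2s+2)=14s+7 .
\]
For $s\ge3$ this is at least $10s+18$. For $s=2$ it gives $m\ge40$, because $8$ divides $m$, and this is again enough.
\end{proof}

\subsection{Eigenforms of large degree}

\begin{prop}\label{prop_large}
Let $0\ne f\in M^+(\psi)$ have degree $k+t$ with $t>E$. Then $\psi$ has an exceptional block of length $2t$.
\end{prop}

\begin{proof}
By Theorem \ref{thm_Boe}, $L(s,\psi)$ vanishes at $t$ and has no zero or pole at larger integers. Let $d$ be the largest length of a symplectic block $\pi[d]$ of $\psi$ with $L(\half,\pi)=0$, and put $d=0$ if there is none. Let $d_0$ be the largest length of a block $[d_0]$ of $\psi$, and put $d_0=-1$ if there is none.

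By Lemmas \ref{lem_zeros} and \ref{lem_room}(i), only two kinds of blocks can have a zero or a pole at an integer $s>E$:
\begin{itemize}
\item symplectic blocks with vanishing central value, and then $s\le d/2$;
\item the block $[d_0]$, and then $s\le(d_0+1)/2$.
\end{itemize}
Indeed, a second block with $\pi=1$ has length $1$, and $s\ge2$. Since $t$ is a zero, we have
\begin{equation}\label{eq_t}
t\le d/2\qquad\text{or}\qquad t<(d_0+1)/2 .
\end{equation}

Suppose that $d_0>d$. Then $s_0=(d_0+1)/2$ is larger than both $t$ and $d/2$. So $[d_0]$ is the only block that contributes at $s_0$, and $L(s,\psi)$ has a pole there. This contradicts the choice of $t$. As $d$ and $d_0$ have different parities, we conclude that $d>d_0$. Now \eqref{eq_t} gives $d/2\ge t>E$. In particular $d>0$, and there is a block $\pi[d]$ with $L(\half,\pi)=0$.

By Lemma \ref{lem_room}(ii) and the inequality $d>d_0$, this block is longer than every orthogonal block. It is balanced, so $\ep(\pi)=1$ by Lemma \ref{lem_longest}. Thus it is exceptional. Its central zero has even order, hence order at least $2$. At $s=d/2$ the other blocks contribute at most a simple pole, so $L(s,\psi)$ vanishes at $d/2$. Therefore $t=d/2$.
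\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremC}]
Proposition \ref{prop_large} gives $g_m\le k+\max(E,\ell_m/2)$, and Theorem \ref{theoremB} gives $g_m\ge k+E$. It remains to show that $g_m\ge k+\ell_m/2$ when $\ell_m/2>E$.

Take $\psi$ with $M^+(\psi)\neq0$ and with an exceptional block of length $d=\ell_m\ge4$. At $s=d/2$ this block vanishes to order at least $2$, and the other blocks contribute at most a simple pole. There is no pole at a larger integer, because $\psi$ has no block $[d_0]$ with $d_0>d$. By Theorem \ref{thm_Boe}, the corresponding eigenform has degree at least $k+d/2$. This proves the formula for $g_m$.

(i) Let $\pi[d]$ be an exceptional block, with $\pi$ of dimension $n$. Theorem \ref{thm_Jin} excludes $n=2$. Thus $n\ge4$ and $d\le m/4$. Since $E<m/8$, we get $g_m\le5m/8$.

Equality holds if and only if $\ell_m=m/4$. This forces $\psi=\pi[m/4]$, with $n=4$ and $L(\half,\pi)=0$. By Lemma \ref{lem_intervals}, the weights of $\pi$ are then $\pm\frac{m-4}{8},\pm\frac{3m-4}{8}$. Conversely, let $\pi$ have these weights and satisfy $L(\half,\pi)=0$. Then $\pi[m/4]$ is a parameter. Its only block is balanced, since $\chi=(-1)^{m/4}=1$. So it occurs in $M^+$ by Theorem \ref{theoremA}. By Lemma \ref{lem_longest} we have $\ep(\pi)=1$, so the block is exceptional.

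(ii) The assumption gives $\ell_m=0$. For the last claim, note that a symplectic block with $n\ge6$ has $d/2\le\lfloor m/12\rfloor$. We have $\lfloor m/12\rfloor\le E$ for $m\ge104$: both sides equal $8$ for $m=104$, and $m/12\le(m-18)/10$ for $m\ge108$. As $n=2$ is excluded, only $n=4$ can give $\ell_m/2>E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arthur} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publications 61, 2013.

\bibitem{AGIKMS} H.~Atobe, W.~T. Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W. Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.

\bibitem{Boecherer} S.~B\"ocherer, \emph{\"Uber den Kern der Thetaliftung}, Abh. Math. Sem. Univ. Hamburg 60 (1990), 209--223.

\bibitem{BS} S.~B\"ocherer and R.~Schulze-Pillot, \emph{Siegel modular forms and theta series attached to quaternion algebras}, Nagoya Math. J. 121 (1991), 35--96.

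\bibitem{BFW} R.~E. Borcherds, E.~Freitag and R.~Weissauer, \emph{A Siegel cusp form of degree 12 and weight 12}, J. Reine Angew. Math. 494 (1998), 141--153.

\bibitem{CZ} R.~Chen and J.~Zou, \emph{Arthur's multiplicity formula for even orthogonal and unitary groups}, J. Eur. Math. Soc. 27 (2025), 4769--4843.

\bibitem{CL} G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Ergeb. Math. Grenzgeb. (3) 69, Springer, 2019.

\bibitem{CT} G.~Chenevier and O.~Ta\"ibi, \emph{Discrete series multiplicities for classical groups over $\Z$ and level $1$ algebraic cusp forms}, Publ. Math. IH\'ES 131 (2020), 261--323.

\bibitem{Erokhin} V.~A. Erokhin, \emph{Theta series of even unimodular 24-dimensional lattices}, Zap. Nauchn. Sem. LOMI 86 (1979), 82--93.

\bibitem{Freitag} E.~Freitag, \emph{Thetareihen mit harmonischen Koeffizienten zur Siegelschen Modulgruppe}, Math. Ann. 254 (1980), 27--51.

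\bibitem{GI} W.~T. Gan and A.~Ichino, \emph{The Shimura--Waldspurger correspondence for $\mathrm{Mp}_{2n}$}, Ann. of Math. 188 (2018), 965--1016.

\bibitem{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem{HD} C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{Igusa} J.~Igusa, \emph{Modular forms and projective invariants}, Amer. J. Math. 89 (1967), 817--855.

\bibitem{JS} H.~Jacquet and J.~A. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976), 1--16.

\bibitem{Jin} S.~Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.

\bibitem{Kneser} M.~Kneser, \emph{Lineare Relationen zwischen Darstellungsanzahlen quadratischer Formen}, Math. Ann. 168 (1967), 31--39.

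\bibitem{MR} C.~M\oe glin and D.~Renard, \emph{Sur les paquets d'Arthur de $\Sp(2n,\R)$ contenant des modules unitaires de plus haut poids, scalaires}, Nagoya Math. J. 241 (2021), 44--124.

\bibitem{Mueller} M.~K.-H. M\"uller, \emph{Linear independence of theta series of positive-definite even unimodular lattices}, arXiv:2602.14746.

\bibitem{Rallis} S.~Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982), 469--515.

\bibitem{SM} R.~Salvati Manni, \emph{Siegel cusp forms of degree $12k$ and weight $12k$}, Manuscripta Math. 101 (2000), 267--269.

\bibitem{Taibi} O.~Ta\"ibi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019), 839--871.

\bibitem{Weissauer} R.~Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. 343 (1983), 184--202.

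\bibitem{Witt} E.~Witt, \emph{Eine Identit\"at zwischen Modulformen zweiten Grades}, Abh. Math. Sem. Univ. Hamburg 14 (1941), 323--337.

\end{thebibliography}

\end{document}
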